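\documentclass[aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}} \def\E{\mathbb{E}}
\def\<{\langle} \def\>{\rangle}
\def\poly{\mathrm{poly}} \def\Var{\mathrm{Var}}
\def\curl{\operatorname{curl}} \def\dd{\mathrm{d}}
\begin{document}

\title{Transition Rates on Multi-Scale Energy Landscapes in Polynomial Time:\\
A Determinantal String Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A method is given for computing transition rates and transition paths on rough energy landscapes to any prescribed relative accuracy. It samples a string of short trajectory segments, weighted by the squared determinant of their committor increments, and follows this string as the temperature is lowered. Only the metastable regions are supplied, with no initial path or reaction coordinate. We prove that the cost is polynomial in the dimension, the inverse temperature, the inverse accuracy, and the constants in our hypotheses. The main hypothesis is an inequality for the curl of vector fields, which excludes competing reaction channels. The hypotheses are verified for Morse landscapes without critical points of index two, perturbed by arbitrary smooth roughness of order $k_BT$, and for high-dimensional extensions of these.
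\end{abstract}

\maketitle

A system whose energy barriers are large compared with $k_BT$ spends nearly all of its time in a few metastable regions. Its long-time behavior is described by the rates of the jumps between them, which are too small to be measured by direct simulation. On a smooth landscape they can be estimated from the saddle points. A multi-scale landscape has the form $V=\bar V+\delta V$, with roughness $\delta V$ of order $k_BT$. Its saddle points are too numerous to be of use, and its smooth part $\bar V$ is usually unknown.

E, Ren and Vanden-Eijnden \cite{ERV} introduced the finite-temperature string method for this problem. It samples the hyperplanes normal to a self-consistent curve and inserts their free energy into Kramers' formula; see \cite{FTS} for later versions. The resulting rate has an error that further sampling cannot remove. Projection on a coordinate overestimates the flux unless the committor is a function of that coordinate \cite{ZHS}, and roughness slows diffusion \cite{Zw} in a way that the free energy can miss. Transition path sampling \cite{TPS} and several stratified methods \cite{strat} avoid this bias, but we know of no polynomial bound on their cost in high dimension. Polynomial relative-error bounds have been obtained in two related settings. Cheng and Weare \cite{CW} bound the asymptotic variance of committors and passage times by a polynomial in the number of states of a finite chain; for a grid, that number is exponential in the dimension. Lee, Santana-Gijzen and Weare \cite{LSW} treat equilibrium averages in high dimension, given a low-dimensional collective variable whose level sets mix rapidly. In this Letter we prove a polynomial bound for the rates and paths themselves, without a collective variable.

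The construction combines several earlier ideas. Kang, Trizio and Parrinello \cite{KTP} weight the Gibbs measure by the squared gradient of the committor. Dellago and Bolhuis \cite{DB} obtain the temperature derivative of a rate from a path ensemble. Witten's Laplacian on forms \cite{Witten} has been used to find saddles and reaction currents, and for sampling \cite{forms}. Determinantal measures built from electrical currents are familiar from spanning trees \cite{Lyons}. Our main new step is to prove that a determinantal ensemble of transition states equilibrates rapidly under \emph{local} moves, whatever the barrier heights.

Consider the dynamics $\gamma\dot q=-\nabla V(q)+\xi(t)$ in $\R^d$, where $\xi$ is thermal white noise. Put $\beta=1/k_BT$ and $U=\beta V$, and measure time in units of $\gamma\beta$. The generator is then $\Delta-\nabla U\cdot\nabla$, and the equilibrium measure is $\pi(dx)=e^{-U}dx$, of total mass $Z$. We observe the system at intervals $t$, and write $P$ and $H$ for its transition kernels over the times $t$ and $t/2$. A \emph{link} is a pair $e=(y,z)$ of successive positions. It has the symmetric weight
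\[
m(dy,dz)=\pi(dy)P(y,dz)=\int\pi(dx)H(x,dy)H(x,dz).
\]
Let $\|\cdot\|$ and $\<\cdot,\cdot\>$ refer to $L^2(m)$, and put $Df(y,z)=f(z)-f(y)$.

The metastable regions are marked by disjoint open sets $B_0,\dots,B_n$, called cores, with union $B$. The committor $h_i(x)$ is the probability that $B_i$ is the first core visited from $x$. For $i\ne j$, a transition path from $i$ to $j$ is a sequence $x_0,\dots,x_l$ that starts in $B_i$, ends in $B_j$, and avoids $B$ in between. These paths carry the measure $\nu_{ij}=\pi(dx_0)\prod_kP(x_{k-1},dx_k)$, of total mass $c_{ij}=c_{ji}=\int_{B_i}Ph_j\,d\pi$. The exact rate \cite{TPT} is
\begin{equation}\label{rate}
k_{i\to j}=\frac{c_{ij}}{tZ_i},\qquad Z_i=\int h_i\,d\pi .
\end{equation}
It counts the transitions from $i$ to $j$ per unit of the time during which $B_i$ was the last core visited.

Put $h=(h_1,\dots,h_n)$, $a=Dh$ and $G=\int aa^T\,dm$. Since $Ph=h$ outside $B$, we have for $u\in\R^n$, with $u_0=0$,
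\begin{equation}\label{network}
u^TGu=\|u\cdot a\|^2=2\sum_{i<j}c_{ij}(u_i-u_j)^2 .
\end{equation}
Let $R_{ij}$ be the effective resistance between $i$ and $j$ in the network with conductances $c_{ij}$. Given $\varepsilon\in(0,1)$, call the pair $i,j$ \emph{relevant} if $c_{ij}R_{ij}\ge\varepsilon$. Each term of (\ref{network}) is at most $c_{ij}R_{ij}$ times the whole sum, so the other pairs together contribute a fraction at most $n^2\varepsilon$. Relevance does not require a large rate. In a chain of basins with transitions only between neighbors, all neighboring pairs have $c_{ij}R_{ij}=1$.

We want the rates at $\beta=\beta_*$, and we start from some $\beta_0\le\beta_*$. All constants are collected in one number $M\ge2$. We take $V$ smooth, with
\[
|\nabla V|,\ \|\nabla^2V\|\le M,\qquad |x|/M\le V(x)\le M(1+|x|),
\]
and we take $d,n,\beta_*,1/\beta_0,1/t\le M$. Each core contains a known ball of radius $1/M$ centered in $|x|\le M$. The interval $t\le1$ is short enough that, for all $\beta\in[\beta_0,\beta_*]$,
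\begin{equation}\label{short}
t\bigl(\sup|\nabla U|^2+d\sup\|\nabla^2U\|\bigr)\le\tfrac12,\qquad
H(x,B_i)\ge\tfrac14\quad(x\in B_i).
\end{equation}

There are three substantive hypotheses. The first says that there is no trap outside the cores and no barrier within one. For all $\beta\in[\beta_0,\beta_*]$ and all smooth bounded $f$,
\begin{equation}\label{cores}
\int f^2d\pi\le M\int|\nabla f|^2d\pi+M\int_Bf^2d\pi,\qquad
\inf_c\int_{B_i}(f-c)^2d\pi\le M\int_{B_i}|\nabla f|^2d\pi .
\end{equation}
The second says that a field with little curl is close to a gradient. For the same $\beta$ and all smooth bounded vector fields $v$,
\begin{equation}\label{hodge}
\inf_{\phi\in C_c^\infty}\int|v-\nabla\phi|^2d\pi\le M\int|\curl v|^2d\pi,\qquad
|\curl v|^2=\sum_{i,j}(\partial_iv_j-\partial_jv_i)^2 .
\end{equation}
It is meant to exclude two channels passing on opposite sides of a high hill, around which a field could circulate with its curl hidden on the hill. The third says that the starting temperature is high. At $\beta=\beta_0$ only,
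\begin{equation}\label{hot}
\inf_c\int(f-c)^2d\pi\le M\int|\nabla f|^2d\pi,\qquad \pi(B_i)\ge Z/M .
\end{equation}

Our main result is the following.

\emph{Under these hypotheses, the method described below returns, with probability at least $1-\varepsilon$, the rates (\ref{rate}) of all relevant pairs at $\beta_*$ within a factor $1\pm\varepsilon$. For each relevant pair it also returns a transition path whose law is within $\varepsilon$ of $\nu_{ij}/c_{ij}$ in total variation. Its expected cost is at most $(M/\varepsilon)^p$, where $p$ is an absolute constant.}

The cost counts evaluations of $V$, $\nabla V$ and $\Delta V$, tests of membership in the cores, random variates, and real arithmetic operations. From now on $\poly$ denotes a bound $M^{O(1)}$ with an absolute exponent, and $X\lesssim Y$ means $X\le\poly\cdot Y$.

A \emph{string} is a list of $n$ links. We give it the probability law
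\begin{equation}\label{mu}
\mu\propto\Psi^2\,m^{\otimes n},\qquad \Psi=\det\bigl[a(e_1),\dots,a(e_n)\bigr].
\end{equation}
A link deep in a basin has $a\approx0$, and two links on the same barrier have nearly parallel vectors $a$. The determinant therefore spreads the links over the barriers, a task performed in \cite{ERV} by reparametrization.

The committors are not known, so they are estimated by shooting. We run $N$ trajectories of $L$ steps from $x$, and let $\hat h_i(x)$ be the fraction whose first core is $B_i$. Then $\hat h=h$ on $B$. Each link carries independent shots from its two ends. We write $\hat m$ for $m$ extended by the law of these shots, and $\hat a,\hat G,\hat\Psi,\hat\mu$ for the corresponding quantities.

A link is moved by keeping one end, chosen at random, and redrawing the other in one of two equally likely ways. The new end is drawn either from $P$ started at the kept end, or from $H$ started at a midpoint of the old link. That midpoint is sampled from its conditional law given $y$ and $z$. Each of the four possibilities is reversible for $m$, and we call their mixture $K$. A Metropolis step does nothing with probability $1/2$. Otherwise it moves a random link by $K$, draws new shots for that link, and accepts with probability $\min(1,\hat\Psi_{\rm new}^2/\hat\Psi_{\rm old}^2)$, taken to be one if $\hat\Psi_{\rm old}=0$. The method raises $\beta$ in small increments $s$. After each increment it redraws all shots and makes $S$ Metropolis steps. We first show that this produces samples of $\hat\mu$, and then extract the rates and paths.

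Some facts about a single step are needed. Girsanov's formula gives
\begin{equation}\label{FK}
m(dy,dz)=e^{-(U(y)+U(z))/2}\,p_t(z-y)\,\E\bigl[e^{-\int_0^tW}\bigr]\,dy\,dz,\qquad
W=\tfrac14|\nabla U|^2-\tfrac12\Delta U .
\end{equation}
Here $p_t$ is the Gaussian density of covariance $2tI$, and $W$ is integrated along the associated Brownian bridge from $y$ to $z$. By (\ref{short}), $t|W|\le1/4$. Steps of the dynamics, and intermediate points between given ends, can therefore be drawn exactly by the rejection method of \cite{BPR}. A free end is proposed from the Gaussian obtained by replacing $U$ by its quadratic lower bound. By (\ref{short}), each draw takes $O(1)$ evaluations on average. Formula (\ref{FK}) and the bounds on $V$ also give
\begin{equation}\label{crude}
c_{ij}\ge m(B_i\times B_j)\ge e^{-\poly},\qquad Z\le e^{\poly},\qquad |u|^2\le e^{\poly}\,u^TGu .
\end{equation}

Let $\Var_x$ denote variance under $H(x,\cdot)$. Since $\nabla^2U\ge-1/t$, the local Poincar\'e inequalities of \cite[Theorem 4.7.2]{BGL} give
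\begin{equation}\label{local}
\tfrac t2\,|\nabla Hf(x)|^2\le\Var_xf\le2t\,H(|\nabla f|^2)(x).
\end{equation}
The first holds for all bounded measurable $f$. We use it to turn (\ref{cores}) into
\begin{align}
\int f^2d\pi&\lesssim\|Df\|^2\qquad\text{if $f=0$ on $B$},\label{dir}\\
\inf_c\int_{B_i}(f-c)^2d\pi&\lesssim\int_{B_i\times B_i}(Df)^2dm .\label{neu}
\end{align}

For (\ref{dir}), put $g=Hf$, so that $\int f^2d\pi-\int g^2d\pi=\int\Var_xf\,d\pi=\frac12\|Df\|^2$. On $B$, (\ref{short}) and Cauchy--Schwarz give $g^2\le\frac34H(f^2)$, hence $g^2\le3\Var_xf$. Now apply the first inequality of (\ref{cores}) to $g$, and bound $\nabla g$ by (\ref{local}).

For (\ref{neu}), let $g(x)$ and $b(x)$ be the mean and variance of $f$ under $H(x,\cdot)$ conditioned on $B_i$. Applying (\ref{local}) to $(f-c)1_{B_i}$ with $c=g(x)$ gives $|\nabla g|^2\le8b/t$ on $B_i$. By (\ref{short}) and reversibility,
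\[
\int_{B_i}b\,d\pi\le8\int_{B_i\times B_i}(Df)^2dm,\qquad
\tfrac14\int_{B_i}(f-c)^2d\pi\le\int_{B_i}\bigl(b+(g-c)^2\bigr)d\pi
\]
for every $c$. The second inequality of (\ref{cores}), applied to $g$, completes the argument.

By (\ref{dir}), the positive operator $P$ restricted to the complement of $B$ has norm at most $1-1/\poly$. The number $\tau$ of steps needed to reach $B$ thus satisfies
\begin{equation}\label{tail}
\int\Pr\nolimits_x(\tau>L)\,\pi(dx)\le Ze^{-L/\poly}.
\end{equation}

We now transfer the curl inequality to links. Let $\omega(y,z)=-\omega(z,y)$ be bounded, and define
\begin{gather*}
A_x(z)=\int\omega(y,z)H(x,dy),\qquad r_x(y,z)=\omega(y,z)-A_x(z)+A_x(y),\\
\rho(x)=\iint r_x^2\,H(x,dy)H(x,dz),\qquad
Q(\omega)=\int\rho\,d\pi+\int_{B^c}\Bigl(\int\omega(y,z)P(y,dz)\Bigr)^2\pi(dy).
\end{gather*}
The two terms of $Q$ measure the curl and the divergence of $\omega$. Both vanish on the $n$-dimensional space $\mathcal H=\{u\cdot a:u\in\R^n\}$. We claim that if $\omega=0$ on every $B_i\times B_i$, then
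\begin{equation}\label{gap}
\operatorname{dist}(\omega,\mathcal H)^2\lesssim Q(\omega).
\end{equation}

Let $\sigma_x$ be the map $f\mapsto\nabla Hf(x)$ from $L^2(H(x,\cdot))$ to $\R^d$. It annihilates constants, and by (\ref{local}) its norm is at most $\sqrt{2/t}$. Consider the smooth bounded field
\[
v(x)=\sigma_xA_x=\iint\omega(y,z)\,H(x,y)\,\nabla_xH(x,z)\,dy\,dz ,
\]
an analogue of Whitney's map from cochains to forms. The second derivatives of $H$ cancel in its curl. What remains is $2(\sigma_x\otimes\sigma_x)\omega=2(\sigma_x\otimes\sigma_x)r_x$. Likewise $\nabla_xA_x(z)=\sigma_xr_x(\cdot,z)-v(x)$. Therefore
\[
|\curl v|^2\le\frac{16\rho}{t^2},\qquad
\int|\nabla_xA_x(z)+v(x)|^2H(x,dz)\le\frac{2\rho(x)}t .
\]
By (\ref{hodge}) there is $\phi$ with $\int|v-\nabla\phi|^2d\pi\lesssim Q(\omega)$, up to an arbitrarily small error that we omit. Put $J(x,z)=A_x(z)+\phi(x)$ and $f(z)=\int J(x,z)H(z,dx)$. Reversibility and the second inequality of (\ref{local}) give
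\[
\iint\bigl(J(x,z)-f(z)\bigr)^2\pi(dx)H(x,dz)\le2t\iint|\nabla_xJ|^2\pi(dx)H(x,dz)\lesssim Q(\omega).
\]
Since $\omega(y,z)=r_x(y,z)+J(x,z)-J(x,y)$, it follows that $\|\omega-Df\|^2\lesssim Q(\omega)$.

In particular $\int_{B_i\times B_i}(Df)^2dm\lesssim Q(\omega)$. By (\ref{neu}) we may replace $f$ by a constant $f_i$ on each $B_i$ and keep the bound $\|\omega-Df\|^2\lesssim Q(\omega)$. Then $g=f-\sum_if_ih_i$ vanishes on $B$, so $Dg\perp\mathcal H$, while $Df-Dg\in\mathcal H$. Hence
\[
\|Dg\|^2=\<Df-\omega,Dg\>-2\int_{B^c}g(y)\int\omega(y,z)P(y,dz)\,\pi(dy)\lesssim Q(\omega)^{1/2}\|Dg\|,
\]
by (\ref{dir}). This proves (\ref{gap}).

Inequality (\ref{gap}) controls the Metropolis chain that uses the exact weight $\Psi^2$. Let $\mathcal E$ be the Dirichlet form of that chain. Let $F$ be a function of the string with $0\le F\le4$, unchanged by permuting the links or reversing any one of them. We show that for every $\theta>0$,
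\begin{equation}\label{weak}
\Var_\mu F\lesssim\mathcal E(F)/\theta+\theta .
\end{equation}

Expanding the square gives $\int\rho\,d\pi=\|\omega\|^2-2\iint A_x(z)^2\pi(dx)H(x,dz)$. The last integral pairs two links that share an end and a midpoint. The divergence term of $Q$ pairs two links that share an end. These are the two kinds of move in $K$. Thus
\[
Q(\omega)=\|\omega\|^2+\iint\omega(e)\omega(e')\Lambda(de,de')
\]
for a symmetric signed measure $\Lambda$ with $|\Lambda|\le8\,m(de)K(e,de')$. Let $\omega\in\mathcal H$, and let $\chi$ be bounded and even under reversal. Since $Q\ge0$ and $Q(\omega)=0$, the bilinear form satisfies $Q(\omega,\chi^2\omega)=0$. Subtracting it from $Q(\chi\omega)$, as in the localization formula for Schr\"odinger operators \cite{CFKS}, gives
\begin{equation}\label{ims}
Q(\chi\omega)=-\tfrac12\iint\omega(e)\omega(e')\bigl(\chi(e)-\chi(e')\bigr)^2\Lambda(de,de').
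\end{equation}

Now put $\Phi=(F-\mu(F))\Psi$, and let $\Pi_k$ be the orthogonal projection onto $\mathcal H$ in the $k$th link. The function $\Pi_1\cdots\Pi_n\Phi$ is an antisymmetric element of $\mathcal H^{\otimes n}$, so it is a multiple of $\Psi$. It vanishes because $\Phi\perp\Psi$. The projections commute, so $\|\Phi\|^2\le\sum_k\|(1-\Pi_k)\Phi\|^2$. As a function of one link, $\Psi$ belongs to $\mathcal H$. We may therefore apply (\ref{gap}) and (\ref{ims}) to each term, with the other links fixed:
\[
\|\Psi\|^2\Var_\mu F\lesssim\sum_k\iint|\Psi\Psi'|\,(F-F')^2\,K(e_k,de_k')\,dm^{\otimes n}.
\]
Primes denote values after the move. Finally, $|\Psi\Psi'|\le\theta^{-1}\min(\Psi^2,\Psi'^2)+\theta(\Psi^2+\Psi'^2)$. The first term contributes $4n\|\Psi\|^2\mathcal E(F)/\theta$, and the second at most $32n\theta\|\Psi\|^2$. This proves (\ref{weak}).

Suppose the exact chain starts from a measure with density $F_0$ of this kind relative to $\mu$. The later densities $F_k$ are of the same kind. The chain is lazy and reversible, so $\Var_\mu F_k$ decreases and $\sum_k\mathcal E(F_k)\le\Var_\mu F_0\le16$. Consequently
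\begin{equation}\label{mix}
\Var_\mu F_S\lesssim1/(\theta S)+\theta .
\end{equation}

Next we bound the effect of the shooting noise and of a change of temperature. Both bounds use the following fact. If $a'$ is another vector function of the link, with determinant $\Psi'$, then
\begin{equation}\label{det}
\|u\cdot(a'-a)\|\le\eta\|u\cdot a\|\ \text{ for all }u
\quad\Longrightarrow\quad
\|\Psi'-\Psi\|\le\bigl((1+\eta)^n-1\bigr)\|\Psi\| .
\end{equation}
To see this, change basis so that the components of $a$ are orthonormal, and expand $\Psi'$ multilinearly. The determinant formed from any $n$ functions has squared norm $n!$ times their Gram determinant. Hadamard's inequality then bounds each term.

For the noise, let $f=u\cdot h$. Along a shot $X_k$ from $x$, the sequence $f(X_{k\wedge\tau})$ is a martingale. By stationarity, the variance of its value at step $L$ has $\pi$-integral at most $L\|Df\|^2$. The value recorded by the shot differs from this one only when $\tau>L$, and then by at most $|u|$. Hence
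\[
\int\E(u\cdot\hat h-f)^2d\pi\le\frac{2L}N\|Df\|^2+2|u|^2Ze^{-L/\poly}.
\]
By (\ref{crude}), values of $L$ and $N$ polynomial in $M/\eta$ make $\hat a$ satisfy the hypothesis of (\ref{det}) in $L^2(\hat m)$. For $\eta\le1/n$ we obtain
\begin{equation}\label{noise}
\int|\hat\Psi^2-\Psi^2|\,d\hat m^{\otimes n}\lesssim\eta\|\Psi\|^2 .
\end{equation}
The noise is thus small relative to the exponentially small fluxes.

For the change of temperature, let primes refer to $\beta+s$, with $s\le1/\poly$, and put $w=dm'/dm$. By (\ref{FK}),
\begin{equation}\label{w}
w=e^{-s(V(y)+V(z))/2}\,\E\bigl[e^{-\int_0^t(W'-W)}\,\big|\,y,z\bigr],
\end{equation}
where the expectation is over trajectories at $\beta$ with the given ends. Since $|W'-W|\lesssim s$, we have $w\le2$ and $|1-w|\lesssim s(1+V(y)+V(z))$. Let $f'=u\cdot h'$. Split the links according to whether $V(y)+V(z)$ exceeds a sufficiently large power of $M$. On those that do, use $|Df'|\le2|u|$, the exponential tail of $\pi$, and (\ref{crude}). This gives
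\[
\|(1-w)Df'\|\lesssim s\bigl(\|Df'\|+\|Df\|\bigr).
\]
The function $g=f'-f$ vanishes on $B$, so $\<Df,Dg\>=\<wDf',Dg\>=0$. Thus $\|Dg\|^2=\<(1-w)Df',Dg\>$, and so $\|Dg\|\lesssim s\|Df\|$. It follows that
\begin{equation}\label{step}
\|u\cdot(\sqrt w\,a'-a)\|\lesssim s\|u\cdot a\|,\qquad
0\le\int w\,(u\cdot a)^2dm-u^TG'u\lesssim s^2\,u^TG'u .
\end{equation}
The difference in the second formula equals $\int w(Dg)^2dm$, which is why it is of second order.

We can now follow one stage of the cooling, started from $\mu$. Let $\psi^2$ and $\psi'^2$ be the densities of $\mu$ and $\mu'$ relative to $m^{\otimes n}$, with $\psi,\psi'\ge0$. By (\ref{det}) and (\ref{step}), $\|\psi-\psi'\|\lesssim s$. The set $\{\psi>2\psi'\}$ has $\mu$-mass at most $4\|\psi-\psi'\|^2\lesssim s^2$, and we discard it. What remains has density at most $4$ relative to $\mu'$, so (\ref{mix}) applies.

Run the exact and the noisy chains with the same proposals, shots and uniform variates. In the exact chain the shots keep their conditional law given the links, and the density stays at most $4$. Let $\alpha,\hat\alpha$ be the two acceptance probabilities. Then
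\[
\Psi_{\rm old}^2|\alpha-\hat\alpha|\le2|\hat\Psi^2-\Psi^2|_{\rm old}+|\hat\Psi^2-\Psi^2|_{\rm new}.
\]
By (\ref{noise}), the chains separate with probability $\lesssim\eta$ per step. The total variation error of one stage is therefore
\begin{equation}\label{stage}
\lesssim s^2+\bigl(1/(\theta S)+\theta\bigr)^{1/2}+S\eta .
\end{equation}
Each stage acts on the links as a Markov kernel, so the errors of the $O(M/s)$ stages add. Given $\delta$, choose $s$, $\theta$, $S$ and $\eta$ in that order. The total error is then at most $\delta$, at a cost polynomial in $M/\delta$.

It remains to start the cooling. By (\ref{hot}), the dynamics at $\beta_0$ has spectral gap at least $1/M$. Started uniformly in one of the known balls, it yields independent links from $m/Z$, to any accuracy, in polynomial time. Applying (\ref{hot}) to $u\cdot h$ shows that $G/Z\ge I/\poly$. Since $\hat a$ is bounded, a pool of polynomially many such links, say $N_0$, has $\sum\hat a\hat a^T$ within a factor $1\pm\eta$ of $N_0\hat G/Z$ with probability at least $1-\eta$. Here and below, matrices are compared as quadratic forms.

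Select $n$ links from the pool with probability proportional to $\hat\Psi^2$, which takes polynomial time \cite{HKPV}. To find the law of the result, compare with a pool in which a sample of $\hat\mu$ has been planted at $n$ random positions. Given that pool, the planted positions follow exactly our selection rule. By the Cauchy--Binet formula, the likelihood ratio of the planted pool to ours is $\det\sum\hat a\hat a^T$ divided by its mean. The mean is at most $\det(N_0\hat G/Z)$. So the ratio is at least $(1-\eta)^n$ with probability at least $1-\eta$, and the two laws differ by at most $(n+1)\eta$. Together with (\ref{noise}) and (\ref{stage}), this shows that $\hat\mu$ can be sampled at any $\beta\in[\beta_0,\beta_*]$, within $\delta$, at a cost polynomial in $M/\delta$. Only polynomially many strings are used below. We choose $\delta$ last, so small that all of them may be treated as exact independent samples.

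To obtain the rates, we first compute a matrix $\Gamma$ approximating $G/Z(\beta_0)$. The pool provides it at $\beta_0$. To pass from $\beta$ to $\beta+s$, with a new increment $s$, we set
\begin{equation}\label{update}
\Gamma'=\text{average over strings of}\quad
\sum_{k=1}^n\tilde w(e_k)\,\frac{\hat a(e_k)\hat a(e_k)^T}{\hat a(e_k)^T\Gamma^{-1}\hat a(e_k)} .
\end{equation}
This is the reweighting used in spectral sparsification \cite{SS}. The weight is
\[
\tilde w=e^{-s(V(y)+V(z))/2}\bigl[1-t(W'-W)(x)\bigr],
\]
where $x$ is the position at a uniformly random time between the ends of the link. By (\ref{w}), $\tilde w$ lies in $[0,2]$ and has conditional mean $w$, up to a relative error $\lesssim s^2$.

Under the determinantal law $\hat\mu$, a single link has the distribution $\ell\,\hat m/n$, where $\ell=\hat a^T\hat G^{-1}\hat a$. If $\Gamma=\hat G$, the mean of (\ref{update}) is therefore $\int\E\tilde w\,\hat a\hat a^Td\hat m$. For $\eta\le s^2$ this equals $G'$ up to a relative error $\lesssim s^2$, by (\ref{step}). Every term of (\ref{update}) then lies between $0$ and $2\hat G$. By Chebyshev's inequality, polynomially many strings make the relative statistical error at most $s^2$ at all stages, except with probability $\varepsilon/10$. For general $\Gamma$, the map (\ref{update}) is monotone and homogeneous of degree one, so it passes on a multiplicative error without amplifying it. The total relative error at $\beta_*$ is thus $\lesssim s$, and we may make it as small as we please.

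Paths and individual fluxes are obtained together. Take a random link $(y,z)$ of a string at $\beta_*$. Run new trajectories from $y$ and from $z$ until they reach $B$, and reverse the first. Reject unless the result is a transition path of at most $L_0$ steps, say from $i$ to $j$. Keep the shots at $y$ and $z$, and attach independent shots to the other points of the path. By reversibility, the path with its shots is generated with density $n^{-1}\sum_k\ell(e_k)$ relative to $\nu_{ij}$ and the law of the shots. The sum runs over the links of the path.

The increments $\hat a(e_k)$ add up to the fixed vector $b_{ij}=h|_{B_j}-h|_{B_i}$. By Cauchy--Schwarz, the number
\begin{equation}\label{accept}
\frac{b_{ij}^T\Gamma^{-1}b_{ij}}{L_0\sum_k\hat a(e_k)^T\Gamma^{-1}\hat a(e_k)}
\end{equation}
is at most one. We accept the path with this probability. Up to a small relative error, $\Gamma$ is proportional to $\hat G$, and $2b_{ij}^T\hat G^{-1}b_{ij}$ equals $R_{ij}$. So the accepted paths have the measure $R_{ij}\nu_{ij}/(2nL_0)$, restricted to lengths at most $L_0$, up to a uniformly small relative error. By (\ref{crude}) and (\ref{tail}), the longer paths carry a negligible fraction of $c_{ij}$ when $L_0=\poly\cdot\ln(2/\varepsilon)$.

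A relevant pair is therefore accepted with probability $p_{ij}\ge\varepsilon/(4nL_0)$. Polynomially many trials produce the required path and measure $p_{ij}$ to the required relative accuracy. The flux is then
\[
\frac{c_{ij}}{Z(\beta_0)}\approx\frac{nL_0\,p_{ij}}{b_{ij}^T\Gamma^{-1}b_{ij}} .
\]

The populations $Z_i$ need only ordinary annealing. By (\ref{neu}), the chain $P$ with exits from $B_i$ rejected has spectral gap at least $1/\poly$. Started in the known ball, it samples $\pi$ conditioned on $B_i$ in polynomial time. The ratio $\pi'(B_i)/\pi(B_i)$ is the conditional mean of $e^{-sV}\in[0,1]$. For $s\le1/\poly$ it is at least $1/2$, by Jensen's inequality, since the conditional mean of $V$ is at most $\poly$. Each ratio can thus be measured to any relative accuracy, and so can the initial value $\pi(B_i)/Z\ge1/M$. Decomposing a stationary trajectory at its last visit to $B$ gives
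\[
Z_i=\int_{B_i}\E_x\tau^+\,\pi(dx),
\]
where $\tau^+\ge1$ is the return time to $B$. By (\ref{crude}) and (\ref{tail}), $\tau^+$ may be truncated at a polynomial value, and its mean is then measured directly. This gives $Z_i/Z(\beta_0)$. The unknown $Z(\beta_0)$ cancels in (\ref{rate}), and the main result is proved.

As a first example, we verify the hypotheses for landscapes of the type considered in \cite{ERV}. Let $\bar V$ be a smooth Morse function on $\R^d$, $d\ge2$, with $n+1$ minima and \emph{no critical point of index two}. Suppose that it grows linearly, that its gradient and Hessian are bounded, and that $|\nabla\bar V|$ is bounded away from zero outside a compact set. Take small balls around the minima as cores. Let $\delta V$ be any smooth function such that, for some $\kappa\ge2$,
\begin{equation}\label{rough}
\beta_*|\delta V|\le\ln\kappa,\qquad|\nabla\delta V|,\ \|\nabla^2\delta V\|\le\kappa .
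\end{equation}
\emph{Then there are $\beta_0$ and $C$, depending only on $\bar V$, such that for $\beta_*\ge\beta_0$ all the hypotheses hold for $V=\bar V+\delta V+\mathrm{const}$, with $M=1/t\le C(\beta_*\kappa)^{O(1)}$.} The exponent depends neither on $d$ nor on the barrier heights. No periodicity or separation of length scales is assumed.

Suppose first that $\delta V=0$. For a bounded continuous function $\chi$, the form $\int(|\nabla f|^2+\beta\chi f^2)d\pi$ is unitarily equivalent to that of $-\Delta+\beta^2|\nabla\bar V|^2/4+\beta(\chi-\Delta\bar V/2)$. By the harmonic approximation theorem \cite[Theorem 11.1]{CFKS}, the bottom of its spectrum is $\beta(e_0+o(1))$ as $\beta\to\infty$. Here $e_0$ is the minimum of $\chi+\sum_k\lambda_k^-$ over the critical points, $\lambda_1\le\dots\le\lambda_d$ are the eigenvalues of $\nabla^2\bar V$, and $\lambda^\pm=\max(\pm\lambda,0)$. (The theorem is stated for smooth $\chi$ and extends by uniform approximation.) So if $e_0>0$, there are $c>0$ and $\beta_0\ge1$ with
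\begin{equation}\label{harm}
\int\bigl(|\nabla f|^2+\beta\chi f^2\bigr)d\pi\ge c\beta\int f^2d\pi\qquad(\beta\ge\beta_0).
\end{equation}

Choose $0\le\chi\le1_B$, equal to one at the minima. Then (\ref{harm}) gives the first inequality of (\ref{cores}). The second is the Brascamp--Lieb inequality, since $\bar V$ is uniformly convex on each core. The first inequality and the Poincar\'e inequality on a large ball give (\ref{hot}) at the fixed value $\beta_0$.

Next choose $\chi=\lambda_1+\lambda_2$. Then $\chi+\sum_k\lambda_k^-=\lambda_1^++\lambda_2^++\sum_{k>2}\lambda_k^-$, which is positive at a critical point unless its index is two. Let $\mathcal L=\dd\dd^*+\dd^*\dd$ be the Witten Laplacian in $L^2(\pi)$. On a 2-form $\alpha$, the Weitzenb\"ock formula bounds its quadratic form below by $\int(|\nabla\alpha|^2+\beta\chi|\alpha|^2)d\pi$. Applying (\ref{harm}) to each component gives $\mathcal L\ge c\beta$ on 2-forms. Given $v$, the field $v_1=\dd^*\mathcal L^{-1}\dd v$ has the same curl as $v$, and $\int|v_1|^2d\pi\le(c\beta)^{-1}\int|\dd v|^2d\pi$. The difference $v-v_1$ is a gradient. Since $\pi$ is finite, truncation, cutoff and smoothing approximate it in $L^2(\pi)$ by gradients of test functions. This proves (\ref{hodge}).

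Adding $\delta V$ changes $\pi$ by a factor between $1/\kappa$ and $\kappa$. As in the argument of Holley and Stroock \cite{HS}, it multiplies the constants in (\ref{cores})--(\ref{hot}) by at most $\kappa^2$, however many critical points it creates. Finally, suppose that every point of a core lies in a ball of radius $r$ contained in that core. The displacement over time $t/2$ is Gaussian, up to a drift of at most $t\sup|\nabla U|/2$. So the second condition in (\ref{short}) holds once $\sqrt t\,(d/r+\sup|\nabla U|)$ is below an absolute constant. The remaining conditions hold for $M$ of the stated size.

The free-energy formula does not give the correct flux throughout this class. Take $\bar V=V_1(x_1)+\sqrt{1+x_2^2}$, with $V_1$ a double well, and $\beta\,\delta V=A\cos((x_1+x_2)/\lambda)$ with $A\ne0$. As $\lambda\to0$, the equilibrium means on the lines $x_1=\mathrm{const}$ approach the $x_1$ axis, and the roughness only adds a constant to their free energy $\mathcal F$. Kramers' formula corresponds to the flux $\inf\int g'^2e^{-\beta\mathcal F}dx_1$, where $g$ rises from $0$ to $1$ between the cores. The true flux $c_{01}/t$ is at most $\int|\nabla f|^2d\pi$ for any $f$ with these core values. Use
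\[
f=g(x_1)+\lambda g'(x_1)\,\zeta\bigl((x_1+x_2)/\lambda\bigr),\qquad 1+2\zeta'(\vartheta)=e^{A\cos\vartheta}/I_0(A),
\]
where $I_0$ is the modified Bessel function. Then $|\nabla f|^2=\frac12g'^2[1+(1+2\zeta')^2]+O(\lambda)$. Averaging over the oscillation shows that, in the limit, the true flux is at most $\frac12(1+I_0(A)^{-2})$ times the Kramers value. This is the slowing described in \cite{Zw}. The factor is less than one at every temperature, whereas the present method reaches any accuracy at a cost polynomial in $1/\lambda$.

Our second example has high dimension and a hidden, curved reaction pathway. Add to $\bar V$ any number $d'$ of bath coordinates with energy $\sum_j\sqrt{1+x_j^2}$, and use the cores $B_i\times\R^{d'}$. Mix all the coordinates by a smooth volume-preserving map that fixes the origin. Assume that the first two derivatives of the map and of its inverse are bounded by $\kappa$. Then add roughness satisfying (\ref{rough}). The method is not told the map.

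\emph{The hypotheses hold with $M\le C(\beta_*\kappa(1+d'))^{O(1)}$, where $C$ still depends only on $\bar V$.} For one bath coordinate, take $\chi$ in (\ref{harm}) to be the second derivative of its energy. This gives $\mathcal L\ge c\beta$ on its 1-forms, and hence also its Poincar\'e inequality. The Witten Laplacian of a product is the sum of those of the factors. Each component of a 2-form has degree two in the original variables or degree one in some bath coordinate. So $\mathcal L\ge c\beta$ on 2-forms, and (\ref{hodge}) follows as before. The first inequality of (\ref{cores}) holds for each fixed bath configuration, and the Poincar\'e inequalities tensorize. The change of variables alters $|\nabla f|$, $|v|$ and $|\curl v|$ by factors at most $\kappa^2$. It leaves the cores with interior balls of radius at least $\kappa^{-O(1)}/C$. The roughness and (\ref{short}) are then treated as in the first example.

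In conclusion, exponentially small rates on rough landscapes, and the paths that carry them, can be computed to any relative accuracy in polynomial time from the metastable regions alone, under hypotheses (\ref{cores})--(\ref{hot}). The result has definite limits. Every long-lived intermediate must be given a core. The dynamics is overdamped, and the rates are those observed at the short interval $t$. Inequality (\ref{hodge}) is required throughout the cooling, so landscapes with competing channels are not covered. The exponent $p$ produced by the proof is large and has not been optimized, and no numerical tests have been made. In practice one would try replacing the shots by a learned committor, and (\ref{det}) gives the accuracy in mean square that keeps the law of the string nearly unchanged.

\begin{thebibliography}{99}

\bibitem{ERV} W.~E, W.~Ren, and E.~Vanden-Eijnden, \emph{Probing multi-scale energy landscapes using the string method}, arXiv preprint (May 2002).

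\bibitem{FTS} W.~E, W.~Ren, and E.~Vanden-Eijnden, J. Phys. Chem. B \textbf{109}, 6688 (2005); E.~Vanden-Eijnden and M.~Venturoli, J. Chem. Phys. \textbf{130}, 194103 (2009).

\bibitem{ZHS} W.~Zhang, C.~Hartmann, and C.~Sch\"utte, Faraday Discuss. \textbf{195}, 365 (2016).

\bibitem{Zw} R.~Zwanzig, Proc. Natl. Acad. Sci. USA \textbf{85}, 2029 (1988).

\bibitem{TPS} P.~G. Bolhuis, D.~Chandler, C.~Dellago, and P.~L. Geissler, Annu. Rev. Phys. Chem. \textbf{53}, 291 (2002).

\bibitem{strat} J.~M. Bello-Rivas and R.~Elber, J. Chem. Phys. \textbf{142}, 094102 (2015); A.~R. Dinner, J.~C. Mattingly, J.~O.~B. Tempkin, B.~Van Koten, and J.~Weare, arXiv:1610.09426; D.~Aristoff, R.~J. Webber, and D.~M. Zuckerman, arXiv:2607.19452.

\bibitem{CW} X.~Cheng and J.~Weare, \emph{The surprising efficiency of temporal difference learning for rare event prediction}, arXiv:2405.17638.

\bibitem{LSW} H.~Lee, M.~Santana-Gijzen, and J.~Weare, \emph{Sampling with collective variables: Relative error analysis for umbrella sampling under general conditions}, arXiv:2610.18717.

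\bibitem{KTP} P.~Kang, E.~Trizio, and M.~Parrinello, \emph{Computing the committor with the committor}, arXiv:2401.05279.

\bibitem{DB} C.~Dellago and P.~G. Bolhuis, Mol. Simul. \textbf{30}, 795 (2004).

\bibitem{Witten} E.~Witten, J. Differential Geom. \textbf{17}, 661 (1982).

\bibitem{forms} S.~T\u{a}nase-Nicola and J.~Kurchan, arXiv:cond-mat/0311273; T.~Leli\`evre and P.~Parpas, arXiv:2212.10135; S.~Pathiraja and P.~Parpas, arXiv:2612.00996.

\bibitem{Lyons} R.~Burton and R.~Pemantle, Ann. Probab. \textbf{21}, 1329 (1993); R.~Lyons, \emph{Determinantal probability measures}, arXiv:math/0204325.

\bibitem{TPT} W.~E and E.~Vanden-Eijnden, J. Stat. Phys. \textbf{123}, 503 (2006); C.~Sch\"utte, F.~No\'e, J.~Lu, M.~Sarich, and E.~Vanden-Eijnden, J. Chem. Phys. \textbf{134}, 204105 (2011).

\bibitem{BPR} A.~Beskos, O.~Papaspiliopoulos, and G.~O. Roberts, Bernoulli \textbf{12}, 1077 (2006).

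\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014).

\bibitem{CFKS} H.~L. Cycon, R.~G. Froese, W.~Kirsch, and B.~Simon, \emph{Schr\"odinger Operators} (Springer, 1987).

\bibitem{HKPV} J.~B. Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag, \emph{Determinantal processes and independence}, arXiv:math/0503110.

\bibitem{SS} D.~A. Spielman and N.~Srivastava, SIAM J. Comput. \textbf{40}, 1913 (2011).

\bibitem{HS} R.~Holley and D.~Stroock, J. Stat. Phys. \textbf{46}, 1159 (1987). For the analogous comparison on forms see J.~Dodziuk, Proc. Amer. Math. Soc. \textbf{85}, 437 (1982).

\end{thebibliography}
\end{document}
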